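\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\half{\tfrac12}
\newcommand\saw[1]{(\!(#1)\!)}
\DeclareMathOperator{\tr}{tr}

\title{The signature of a reflected ball and minimal crystallizations of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A crystallization of a lens space prescribes a way of reflecting the four-ball. With suitable twisted coefficients, the Euler characteristic of the resulting four-manifold is read off from the $f$-vector, while its signature does not depend on the crystallization. Comparing the two, we show that a minimal crystallization of $L(qr+1,q)$ has $4(q+r)$ tetrahedra for all $q$ and $r$. More generally, we prove the conjectured formula for $L(p,q)$ whenever the interior partial quotients of $p/q$ are even. We also show that the formula is asymptotically correct for almost all lens spaces, and correct for all of them up to a factor $3/2$ and an additive constant.
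\end{abstract}

A crystallization of a closed three-manifold is a simplicial poset triangulation with four vertices. How many tetrahedra does it need? For lens spaces there is a precise conjecture. Write $p/q=[a_1,\dots,a_m]$ as a continued fraction and let $S=a_1+\dots+a_m$. Casali and Cristofori \cite{CC} constructed a crystallization of $L(p,q)$ with $4S$ tetrahedra and conjectured that it is minimal. Their computer census confirms this for $S\le 8$. For $p\equiv\pm1 \pmod q$ crystallizations of this size were found independently by Basak and Datta \cite{BD}.

Swartz \cite{Sw} proved the conjecture for $L(qr+1,q)$ with $q$ and $r$ odd. To our knowledge this is the only infinite family for which it has been proved. He averages the Euler characteristics of the normal surfaces dual to a class in $H^1(L(p,q);\ZZ/2\ZZ)$ and applies a theorem of Bredon and Wood \cite{BW}, so his argument needs $p$ to be even. For singular triangulations, exact values are known for a few families \cite{JRT,HS}, and Lackenby and Purcell \cite{LP} proved that a universal positive multiple of $S$ is a lower bound.

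We remove the parity assumptions from Swartz's theorem and allow continued fractions of any length. The conjecture holds whenever $a_2,\dots,a_{m-1}$ are even, and in some further cases (Theorem \ref{exact}). In particular it holds for every $L(p,1)$, every $L(qr+1,q)$ and every $L(4k,2k-1)$. For an arbitrary lens space we show that a crystallization has at least
$$4S-4\omega-30 \qquad\text{and at least}\qquad \tfrac83S-30$$
tetrahedra, where $\omega$ is the number of odd terms among $a_2,\dots,a_{m-1}$ (Theorem \ref{general}). It follows that the minimum is $(4-o(1))S$ for almost all lens spaces. We do not prove the full conjecture.

The proof replaces Swartz's average by a tensor product. We apply Davis's reflection construction \cite{Dav} to the four-ball and compare the $G$-signature with the Euler characteristic. Bounding Betti numbers by $G$-signatures goes back to Rokhlin \cite{Rok} and to Casson and Gordon \cite{CG}, and Cha \cite{Cha} used signature defects to bound the size of triangulations of $L(p,1)$. Section \ref{notation} fixes notation, Section \ref{ball} proves the basic inequality, and Section \ref{minimal} evaluates it in terms of the continued fraction.

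\section{Notation}\label{notation}

Since orientations play no role, we assume $1\le q\le p/2$. Put $p_0=p$, $p_1=q$ and $p_{i-1}=a_ip_i+p_{i+1}$ as in the Euclidean algorithm, so that $p_m=1$ and $p_{m+1}=0$. Then $a_1,a_m\ge2$ and $p\ge S$. Reversing the continued fraction does not change the lens space. The indices $1$ and $m$ are the \emph{ends}, and the others are \emph{interior}. A statement in square brackets has value one if it is true and zero otherwise.

Let $G$ be generated by the rotation $\gamma=\mathrm{diag}(e^{2\pi i/p},e^{2\pi iq/p})$ of the unit ball $B^4\subset\CC^2$, so that $L(p,q)=S^3/G$. For a character $\theta$ of $G$ set
$$\rho(\theta)=\frac1p\sum_{k=1}^{p-1}\cot\frac{\pi k}{p}\,\cot\frac{\pi kq}{p}\;\theta(\gamma^k).$$

Throughout, $\Delta$ is a crystallization of $L(p,q)$. That is, $\Delta$ is a regular cell decomposition with four vertices whose closed cells are simplices. We may take it to be a smooth triangulation. It has $f_j$ faces of dimension $j$, with $f_0=4$, $f_1=f_3+4$ and $f_2=2f_3$. Let $\tilde\Delta$ be its lift to $S^3$ and let $v_0,\dots,v_3$ be lifts of the four vertices. Define
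$$A_{ij}=\{g\in G:\ v_i \text{ is adjacent to } gv_j\}.$$
Any two vertices of $\Delta$ span the spine of a Heegaard handlebody, which carries the fundamental group. Hence
\begin{equation}\label{nonconstant}
\text{no nontrivial character of $G$ is constant on $A_{ij}$.}
\end{equation}
Any three vertices span a spine of the punctured lens space.

\section{The reflected ball}\label{ball}

Fix characters $\eta,\chi_0,\dots,\chi_3$ of $G$. For $I\subseteq\{0,1,2,3\}$ put $\theta_I=\eta\prod_{i\in I}\chi_i$, and let $\tau$ be the number of $I$ with $\theta_I=1$. Let $V$ be the $16$-dimensional space of complex polynomials spanned by the monomials $z_I=\prod_{i\in I}z_i$. The group $G$ acts on $V$ by $gz_I=\theta_I(g)z_I$.

To the vertex $v=gv_i$ of $\tilde\Delta$ attach the hyperplane $Y_v=\{\chi_i(g)z_i=1\}\subset\CC^4$. An element $g$ carries the polynomials vanishing on $Y_v$ to those vanishing on $Y_{gv}$, so it acts on restrictions. Let $Z$ be the space of families $(P_v)$ such that $P_v$ is the restriction to $Y_v$ of an element of $V$, $P_{gv}=gP_v$, and $P_v=P_w$ on $Y_v\cap Y_w$ whenever $v$ and $w$ are adjacent. Put $\beta=\dim Z$.

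\begin{lemma}\label{basic}
For any characters $\eta,\chi_0,\dots,\chi_3$,
$$\Big|\sum_I(-1)^{|I|}\rho(\theta_I)\Big|\le f_3-16+2\beta-\tau.$$
\end{lemma}

\begin{proof}
Regard $V$ as the tensor product of the four planes spanned by $1$ and $z_i$. Let $Jz_I=(-1)^{|I|}z_I$, and let $R_i$ interchange $1$ and $z_i$ in the $i$th factor. For $v=gv_i$ put $R_v=gR_ig^{-1}$. This is an antidiagonal involution of the $i$th factor. It anticommutes with $J$, and $(1-R_v)V$ consists of the polynomials vanishing on $Y_v$. The $R_v$ are monomial matrices whose nonzero entries are $p$th roots of unity, so they generate a finite group $H$. It is normalized by $G$, and $V$ is a representation of the semidirect product $\Gamma=H\rtimes G$.

The vertices of a face $\sigma$ of $\tilde\Delta$ act on distinct factors. So their involutions generate a group $H_\sigma\cong(\ZZ/2\ZZ)^{\dim\sigma+1}$, and
\begin{equation}\label{traceless}
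\tr(hJ)=0\qquad\text{for all } h\in H_\sigma.
\end{equation}

The cells $D_\sigma\subset S^3$ dual to the faces of $\tilde\Delta$ make $B^4$ a manifold with corners. This can be done smoothly \cite[Section 17]{Dav}, and also $G$-equivariantly by working in a collar of $S^3/G$. Set
$$X=(H\times B^4)/\!\sim,\qquad (h,y)\sim(hR_v,y)\ \text{ for } y\in D_v.$$
Then $X$ is a closed smooth four-manifold. The group $\Gamma$ acts on it, with $H$ acting by left multiplication and $g(h,y)=(ghg^{-1},gy)$. Orient the ball $\{h\}\times B^4$ by the sign in $hJ=\pm Jh$. This orients $X$, and an element of $\Gamma$ reverses the orientation exactly when it anticommutes with $J$.

Choose a $\Gamma$-invariant metric and let $\mathcal H^j$ be the space of harmonic $j$-forms. Put $h_j=\dim(\mathcal H^j\otimes V)^\Gamma$. The operator $*\otimes J$ commutes with $\Gamma$, so $h_j=h_{4-j}$. On $(\mathcal H^2\otimes V)^\Gamma$ it is an involution with trace
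$$t=\frac1{|\Gamma|}\sum_{\kappa\in\Gamma}\tr(\kappa*\,|\,\mathcal H^2)\,\tr(\kappa J).$$
Thus $|t|\le h_2$. We compute both sides.

Suppose $\tr(\kappa J)\neq0$. Then $\kappa$ preserves the orientation. The stabilizer of a point other than the center of a ball is trivial or conjugate to some $H_\sigma$. So by (\ref{traceless}) the only possible fixed points of $\kappa$ are centers. The $G$-signature theorem \cite{AS} says that $\tr(\kappa*\,|\,\mathcal H^2)$ is then the sum over the fixed points of $-\cot(\alpha/2)\cot(\alpha'/2)$, where $\alpha,\alpha'$ are the rotation angles. There are $|H|$ centers, and they are permuted transitively with stabilizer $G$. They contribute equally, since conjugation by an orientation reversing element changes the signs of both factors. As $\tr(\gamma^kJ)=\sum_I(-1)^{|I|}\theta_I(\gamma^k)$, we obtain $t=-\sum_I(-1)^{|I|}\rho(\theta_I)$.

The $h_j$ are also the Betti numbers of the complex of coinvariants $C_j=(C_j(X;\CC)\otimes V)_\Gamma$. The four-cell contributes $V_G$, of dimension $\tau$. The orbit of $D_\sigma$ contributes $V_{H_\sigma}$ in degree $3-\dim\sigma$. This is the space of restrictions of $V$ to $\bigcap_{v\in\sigma}Y_v$, and it has dimension $2^{3-\dim\sigma}$. Hence
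$$\sum_j(-1)^jh_j=f_3-2f_2+4f_1-8f_0+\tau=f_3-16+\tau.$$
Orient each $D_v$ as part of $\partial B^4$. The cell dual to an edge $vw$ then occurs with opposite signs in $\partial D_v$ and $\partial D_w$, so the space of $3$-cycles is $Z$. Therefore $h_3-h_4=\beta-\tau$, and $h_2=f_3-16+\tau+2(\beta-\tau)$.
\end{proof}

\begin{remark}
The number $f_3-16$ is minus eight times the average Euler characteristic in \cite{Sw}, and is a multiple of the quantity studied by Charney and Davis \cite{CD}. If all the $\chi_i$ equal a character of order two, then evaluation at $\{\pm1\}^4$ splits the complex into pieces indexed by the eight cocycles over which Swartz averages. For other characters there is no such splitting, but the dimension count is unchanged.
\end{remark}

To estimate $\beta$ we write out the equations of $Z$. A family is determined by the four polynomials $P_{v_i}=\sum_{K\not\ni i}\lambda_i^Kz_K$. For $i,j\notin K$ and $g\in A_{ij}$, comparing coefficients of $z_K$ on $Y_{v_i}\cap Y_{gv_j}$ gives
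\begin{equation}\label{edge}
\lambda_i^K+\lambda_i^{K\cup j}\,\overline{\chi_j(g)}=\theta_K(g)\big(\lambda_j^K+\lambda_j^{K\cup i}\,\chi_i(g)\big).
\end{equation}

\begin{lemma}\label{beta}
\begin{enumerate}
\item[(a)] Let $d\le4$ be the dimension of the projection of $Z$ to the four coefficients with $|K|=3$. Then $\beta\le d+\#\{K:|K|\le2,\ \theta_K=1\}$. In particular $\beta\le15$.
\item[(b)] If all the $\chi_i$ equal one character of order two, then $\beta\le\tau$.
\item[(c)] If $\tau=0$ and $\chi_0=\chi_1=\chi_2$ has order at least $7$, then $\beta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Filter $Z$ by degree. Suppose $|K|\le2$ and all coefficients of degree greater than $|K|$ vanish. Then (\ref{edge}) reads $\lambda_i^K=\theta_K(g)\lambda_j^K$. By (\ref{nonconstant}), the $\lambda_i^K$ all vanish if $\theta_K\ne1$. They are all equal if $\theta_K=1$.

(b) Fix $\zeta\in\{\pm1\}^4$. Call a vertex $v$ positive if $\zeta\in Y_v$, and negative otherwise, in which case $-\zeta\in Y_v$. Form a simple graph whose nodes are the components of the subcomplexes spanned by the positive and by the negative vertices, with two nodes adjacent when an edge joins them. The obvious map from $\tilde\Delta$ to this graph is onto on fundamental groups, so the graph is a tree. The group $G$ acts on it. By (\ref{nonconstant}), $v_0$ has neighbors of both signs in each orbit $Gv_j$ with $j\neq0$. So the component of $v_0$ meets every orbit, and $G$ is transitive on nodes. A finite tree with this property has at most two nodes. Thus the positive vertices span a connected subcomplex.

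Consequently, for a family in $Z$ the value $P_v(\zeta)$ is the same for all $v$ with $\zeta\in Y_v$. Interpolating these sixteen values gives a unique $P\in V$ which restricts to every $P_v$. By uniqueness $P$ is $G$-invariant, so $\beta\le\tau$.

(c) Write $\chi=\chi_0$ and let $B_{ij}=\chi(A_{ij})$. Suppose that $Z$ contains a nonzero family. If $P_{v_0}=0$, then $P_{v_3}$ vanishes for two values of $z_0$ and is zero as well. So for $E=\emptyset$ or $E=\{3\}$, the twelve coefficients $\lambda_i^{K\cup E}$ with $i\in\{0,1,2\}$ and $K\subseteq\{0,1,2\}\setminus i$ are not all zero. Place $\lambda_i^{K\cup E}$ on the edge of the three-cube which joins $K$ to $K\cup i$.

The four edges of a square with directions $i,j$ are the coefficients of one equation (\ref{edge}). Since $\tau=0$, this equation is a linear relation on $A_{ij}$ among four distinct characters. By (\ref{nonconstant}), each square therefore has zero, three or four nonzero edges.

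If a square has exactly three, then taking absolute values in (\ref{edge}) gives $|B_{ij}|\le2$. Suppose that both squares with directions $i,j$ have four. With $z=\chi(g)$, their equations have the form
$$b_1+b_2/z=y(b_3+b_4z),\qquad b_1'+b_2'/z=yz(b_3'+b_4'z).$$
Eliminating $y$ gives a cubic in $z$ with leading coefficient $b_1b_4'\ne0$, so $|B_{ij}|\le3$. Finally suppose that some square is zero, say with directions $0,1$. Each of the four adjacent squares then has zero or three nonzero edges. Consecutive ones share an edge in direction $2$, and together they contain every edge. So all four have three, and $|B_{02}|=|B_{12}|=2$.

Let $\Pi$ be the product of three simplices with vertex sets $B_{01}$, $B_{12}$ and $B_{02}$. Each triangle $(v_0,gv_1,g'v_2)$ marks a vertex
$$(t_{01},t_{12},t_{02})=(\chi(g),\chi(g'/g),\chi(g'))$$
of $\Pi$, and $t_{01}t_{12}=t_{02}$. An affine function on $\Pi$ has the form $y_{01}+y_{12}-y_{02}$ with $y_{ij}:B_{ij}\to\RR$. If it vanishes at the marked vertices, then the $y_{ij}$ define a real $1$-cocycle on the spine spanned by the first three vertices of $\Delta$. This cocycle is a coboundary, so each $y_{ij}$ is constant and the function is zero. Hence the marked vertices affinely span $\Pi$. In the case of a zero square at most four vertices are marked, so $\dim\Pi\le3$ and $|B_{01}|\le2$. In every case, then, $\Pi$ is a face of the product $\Pi'$ of three triangles.

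Choose a full-dimensional simplex of $\Pi$ with marked vertices. Its vertices generate a sublattice of some index $D$ in the affine lattice generated by the vertices of $\Pi$. The function $t_{01}t_{12}/t_{02}$ extends to an affine homomorphism on this lattice and equals one on the sublattice. So its $D$th power is identically one. Thus $\chi^D$ is constant on $A_{01}$, and $\chi^D=1$.

By adding vertices at lattice height one, our simplex extends to a six-dimensional simplex of $\Pi'$ with the same index $D$. In the standard coordinates the vertices of $\Pi'$ lie on a sphere of radius $\sqrt2$, and their lattice has covolume $3^{3/2}$. The regular simplex has the largest volume among those inscribed in a sphere, so
$$D\le (\sqrt2)^6\cdot\frac{7^{7/2}}{6^3}\cdot3^{-3/2}<7.$$
This contradicts the assumption on the order of $\chi$.
\end{proof}

\section{Minimal crystallizations}\label{minimal}

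We now choose the characters. Let $\{x\}$ be the fractional part of $x$. Put $\saw x=\{x\}-\half$ for $x\notin\ZZ$, $\saw x=0$ for $x\in\ZZ$, and $B(x)=(\{x\}-\half)^2-\frac1{12}$. We use Rademacher's reciprocity law for the sums
$$s(h,k;x,y)=\sum_{j\bmod k}\saw{h\tfrac{j+y}k+x}\,\saw{\tfrac{j+y}k}.$$

\begin{theorem}\cite{Rad}\label{reciprocity}
For coprime positive integers $h,k$ and real $x,y$,
\begin{multline*}
s(h,k;x,y)+s(k,h;y,x)=\saw x\saw y-\tfrac14[x,y\in\ZZ]\\
+\frac h{2k}B(y)+\frac1{2hk}B(hy+kx)+\frac k{2h}B(x).
\end{multline*}
\end{theorem}

For $u\in\RR^m$, with the convention $u_0=u_{m+1}=0$, define
$$(Tu)_i=u_{i-1}+a_iu_i-u_{i+1},\qquad \Psi(u)=2\sum_{i}(-1)^{i-1}u_i(Tu)_i.$$
We have $\sum u_i(Tu)_i=\sum a_iu_i^2$, so $T$ is invertible. The matrix $((-1)^{i-1}T_{ij})$ is symmetric. Hence, if $k\in\RR^m$ is supported on indices of one parity,
\begin{equation}\label{shift}
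\Psi(u+k)-\Psi(u)=2\sum_i(-1)^{i-1}\big(a_ik_i^2+2k_i(Tu)_i\big).
\end{equation}

Given a character $\theta$, define $x_i\in\RR/\ZZ$ by $x_0=0$, $\theta(\gamma)=e^{2\pi ix_1}$ and $x_{i+1}=a_ix_i+x_{i-1}$. The quantity $p_ix_{i-1}+p_{i-1}x_i$ is independent of $i$, so $x_{m+1}=px_1=0$. This identifies the characters of $G$ with the solutions of $Tx=0$ in $(\RR/\ZZ)^m$. We say that $u\in\RR^m$ \emph{represents} $\theta$ if $u_i+\half\equiv x_i$ for $1\le i\le m$. One representative is $u^*_i=\{x_i\}-\half$.

\begin{lemma}\label{saddle}
There is a constant $C=C(p,q)$ such that
\begin{equation}\label{rho}
\rho(\theta)=C+\Psi(u^*)+(-1)^m[\theta=1].
\end{equation}
Suppose that $m\ge2$ and that $u$ represents $\theta$. If $|(Tu)_i|\le a_i/2$ for all odd $i$, then $\rho(\theta)\ge C+\Psi(u)-[\theta=1]$. If $|(Tu)_i|\le a_i/2$ for all even $i$, then $\rho(\theta)\le C+\Psi(u)+[\theta=1]$.
\end{lemma}

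\begin{proof}
Put $s_i=s(p_i,p_{i-1};x_i,x_{i-1})$ for $1\le i\le m$ and $s_{m+1}=0$. The expansion $\saw{j/p}=\frac i{2p}\sum_{k=1}^{p-1}\cot(\pi k/p)e^{2\pi ijk/p}$ gives $\rho(\theta)=4s_1$. The recurrences for $p_i$ and $x_i$ give $s(p_{i-1},p_i;x_{i-1},x_i)=s_{i+1}$. So Theorem \ref{reciprocity} evaluates each $s_i+s_{i+1}$, and the alternating sum is
\begin{multline*}
\rho(\theta)=C+2\sum_{i=1}^m(-1)^{i-1}a_i(u_i^*)^2+4\sum_{i=2}^m(-1)^{i-1}\saw{x_{i-1}}\saw{x_i}\\
-[\theta=1][m\text{ odd}].
\end{multline*}
The cross terms of $\Psi(u^*)$ are $4\sum_{i=2}^m(-1)^{i-1}u^*_{i-1}u^*_i$. If $\theta\ne1$ and $x_i=0$, then $i$ is interior and $x_{i-1}=x_{i+1}\ne0$, so the two cross terms containing $u_i^*$ cancel. If $\theta=1$, the cross terms sum to $-[m\text{ even}]$. This proves (\ref{rho}).

Now let $m\ge2$. Then $(Tu^*)_i=\ell_i-\half a_i+\half[i=1]-\half[i=m]$, where $\ell_i=\{x_{i-1}\}+a_i\{x_i\}-\{x_{i+1}\}$ is an integer in $[0,a_i]$. Moreover $\ell_1<a_1$, and $\ell_m>0$ if $\theta\neq1$. So $|(Tu^*)_i|\le a_i/2$, with the single exception that $(Tu^*)_m=-(a_m+1)/2$ when $\theta=1$.

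Write $u=u^*+k'+k''$, where $k'$ and $k''$ are integer vectors supported on the odd and even indices respectively. Under the first hypothesis, two applications of (\ref{shift}) give
$$\Psi(u)\le\Psi(u^*+k'')\le\Psi(u^*)+2[\theta=1][m\text{ even}].$$
Here we used that $a_mk^2-(a_m+1)k\ge-1$ for integers $k$. Under the second hypothesis we get $\Psi(u)\ge\Psi(u^*+k')\ge\Psi(u^*)-2[\theta=1][m\text{ odd}]$ in the same way. Now apply (\ref{rho}).
\end{proof}

\begin{example}\label{Lp1}
Let $q=1$. By (\ref{rho}), $\rho(\theta)=\rho(1)+1-2p\{x_1\}(1-\{x_1\})$ for $\theta\neq1$. Take $\eta=1$.

If $p$ is even, let every $\chi_i$ be the character of order two. Then $\beta\le\tau=8$ by Lemma \ref{beta}(b), and Lemma \ref{basic} gives $4p-8\le f_3-8$.

If $p$ is odd, let $\chi$ have $x_1=(p-1)/2p$, and take $\chi_0=\chi_1=\chi$ and $\chi_2=\chi_3=\bar\chi$. Then $\tau=6$, and the alternating sum is
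$$6\rho(1)-8\rho(\chi)+2\rho(\chi^2)=4p-10.$$
For $i\in\{0,1\}$, $j\in\{2,3\}$ and $K$ the complement of $\{i,j\}$, equation (\ref{edge}) reads $\lambda_i^K-\lambda_j^K=\chi(g)(\lambda_j^{K\cup i}-\lambda_i^{K\cup j})$. By (\ref{nonconstant}) the four top coefficients are equal. So Lemma \ref{beta}(a) gives $\beta\le1+5$, and Lemma \ref{basic} gives $4p-10\le f_3-10$.

In both cases $f_3\ge4p$. Thus the standard crystallization of $L(p,1)$ is minimal for every $p$.
\end{example}

From now on $m\ge2$. Let $W\subseteq\{1,\dots,m\}$, and let $n_i=|W\cap\{i-1,i+1\}|$. Call $i$ \emph{frustrated} if $[i\in W]a_i+n_i$ is odd, and set
$$\mu(W)=\sum_{i\in W}a_i-\#\{\text{frustrated interior } i\in W\}+2\,|\{1,m\}\setminus W|.$$
We construct sixteen characters adapted to $W$.

Say that $i$ is \emph{active} for $I\subseteq\{0,1,2,3\}$ if $i+|I|$ is odd. Define $\epsilon_i\in\{0,\half\}$ by
$$\epsilon_i\equiv\half\big([i\text{ is an end}]+[i\notin W]a_i\big)\pmod 1.$$
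We need two affine functions of the indicator vector of $I$:
$$b(I)=\half(|I|-2),\qquad w(I)=b(I\triangle\{3\}).$$
On the eight even sets, $b$ takes the values $1$ and $-1$ once each and the value $0$ six times. On the odd sets it takes the values $\pm\half$. For $w$ the parities are reversed. Choose functions $c_i(I)$ as follows.
\begin{itemize}
\item If $i$ is not frustrated, let $c_i$ be the constant $\epsilon_i$. When $\epsilon_i=\half$ we may instead use $c_i(I)=[3\in I]-\half$.
\item If $i$ is frustrated, let $c_i$ be $\pm b$ or $\pm w$, whichever is congruent to $\epsilon_i$ on the sets for which $i$ is active. Either sign may be used.
\end{itemize}
Put $\delta(I)=T^{-1}c(I)$. For $i\in W$ active, let $u_i(I)=\delta_i(I)-\half$ if $c_i(I)\ge0$ and $u_i(I)=\delta_i(I)+\half$ otherwise. For all other $i$ let $u_i(I)=\delta_i(I)$.

\begin{lemma}\label{construction}
The vectors $u(I)$ represent characters of the form $\theta_I=\eta\prod_{i\in I}\chi_i$ with $\chi_0=\chi_1=\chi_2$. For these characters $f_3\ge4\mu(W)-2\beta$.
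\end{lemma}

\begin{proof}
A vector $u$ represents a character exactly when $(Tu)_i\equiv\half(a_i+[i\text{ is an end}])$ for all $i$. For $u(I)$ this requires $c_i(I)\equiv\epsilon_i$ if $i$ is active, and $c_i(I)\equiv\epsilon_i+\half([i\in W]a_i+n_i)$ if it is not. Both hold by construction. The character represented has
\begin{equation}\label{affine}
x_i(I)\equiv\delta_i(I)+\half+\half[i\in W](i+|I|).
\end{equation}
This is affine in the indicator vector of $I$ and symmetric in $0,1,2$, which proves the first claim.

Let $i$ be active and write $u=u(I)$. If $i\in W$, then $|(Tu)_i|=\big||c_i|-a_i/2\big|\le a_i/2$, because $|c_i|\le1$. If $i\notin W$, then $|(Tu)_i|=|c_i|\le a_i/2$. Indeed, this is clear for $a_i\ge2$, while $a_i=1$ forces $i$ to be interior and $|c_i|=\epsilon_i=\half$. So Lemma \ref{saddle} applies and gives
$$\sum_I(-1)^{|I|}\rho(\theta_I)\ge\sum_I(-1)^{|I|}\Psi(u(I))-\tau.$$
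By (\ref{shift}),
$$(-1)^{|I|}\Psi(u(I))=(-1)^{|I|}\Psi(\delta(I))+\sum_{i\in W\text{ active}}\big(\half a_i-2|c_i(I)|\big).$$
The function $\Psi(\delta(I))$ is quadratic in the indicator vector of $I$, so its alternating sum is zero. For $i\in W$, the sum of $|c_i(I)|$ over the eight sets for which $i$ is active is $4$ if $i$ is an end, $2$ if $i$ is interior and frustrated, and $0$ otherwise. Hence $\sum_I(-1)^{|I|}\Psi(u(I))=4\mu(W)-16$. Lemma \ref{basic} completes the proof.
\end{proof}

\begin{theorem}\label{general}
Let $\omega$ be the number of odd interior partial quotients of $p/q$. Every crystallization of $L(p,q)$ satisfies
$$f_3\ge4S-4\omega-30\qquad\text{and}\qquad f_3\ge\tfrac83S-30.$$
\end{theorem}

\begin{proof}
By Example \ref{Lp1} we may assume $m\ge2$. Lemmas \ref{beta}(a) and \ref{construction} give $f_3\ge4\mu(W)-30$ for every $W$. For $W=\{1,\dots,m\}$ we have $\mu(W)=S-\omega$.

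The recurrence $t_{i+1}=a_it_i+t_{i-1}$, for $1<i<m$, has three nonzero solutions in $(\ZZ/2\ZZ)^m$. If $W$ is the support of one of them, then no interior index is frustrated. Every index lies in exactly two of the three supports, so one of them has $\mu(W)\ge\frac23S$.
\end{proof}

\begin{theorem}\label{exact}
Suppose that the interior partial quotients of $p/q$ are even, except that $a_2$ may be odd if $a_1=2$, and $a_{m-1}$ may be odd if $a_m=2$. Then a minimal crystallization of $L(p,q)$ has $4S$ tetrahedra.

In particular, for all positive integers $q$ and $r$, a minimal crystallization of $L(qr+1,q)$ has $4(q+r)$ tetrahedra.
\end{theorem}

\begin{proof}
The upper bound is the Main Theorem of \cite{CC}. That theorem also gives equality for lens spaces of Matveev complexity at most five, which include those with $S\le8$. In view of Example \ref{Lp1}, assume $m\ge2$ and $S\ge9$. If $m=2$, assume also that $a_1\le a_2$, so that $a_2\ge5$.

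Start with $W=\{1,\dots,m\}$. For each odd interior quotient delete one adjacent end whose quotient is $2$. If $p/q=[2,a]$ with $a$ even, delete the index $1$. Then $\mu(W)=S$, no interior index is frustrated, $c_i=0$ for interior $i$, and $\epsilon_1=\epsilon_m=\half$.

Two families need special choices.
\begin{itemize}
\item If $p/q=[2,a]$, then only the index $1$ is frustrated. Take $c_1=w$ and $c_2(I)=[3\in I]-\half$.
\item If $p/q=[2,a,2]$, then both ends are frustrated. Take $c_1=w$ and $c_3=-w$.
\end{itemize}
In all other cases use the constant $\half$ at an unfrustrated end, and leave the signs at frustrated ends to be chosen below. By Lemma \ref{construction} it suffices to arrange that $\beta=0$.

We first show that $\tau=0$. Suppose $\theta_I=1$, and write $\delta=\delta(I)$ and $c=c(I)$. Then $\delta_i\in\ZZ$ for active $i\in W$, and $\delta_i\in\ZZ+\half$ for all other $i$. From $T\delta=c$ we get
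$$\sum_i(a_i\delta_i^2-c_i\delta_i)=0.$$
Since $|c_i|\le a_i/2$, every term is nonnegative, and so every term vanishes. Hence $\delta_i=0$ for active $i\in W$, and every inactive $i$ is an end with $a_i=2$, $|c_i|=1$ and $\delta_i=c_i/2$. This forces $p/q=[2,a]$ or $[2,a,2]$, with the index $1$ inactive. The second row of $T\delta=c$ then says that $c_2=c_1/2$ in the first case and $c_3=c_1$ in the second. Now $|w(I)|=1$ only for $w(\{3\})=-1$ and $w(\{0,1,2\})=1$, so our choices exclude both possibilities.

If neither end is frustrated, then $c$ is constant. By (\ref{affine}) all the $\chi_i$ equal one character of order two, and $\beta=0$ by Lemma \ref{beta}(b).

Otherwise we show that $\chi=\chi_0$ can be taken to have order at least $7$, so that Lemma \ref{beta}(c) applies. The first row of $T^{-1}$ begins with $q/p$ and ends with $1/p$. By (\ref{affine}), $\chi(\gamma)=e^{2\pi i\xi}$, where
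$$\xi=\half[1\in W]\pm\frac q{2p}[1\text{ frustrated}]\pm\frac1{2p}[m\text{ frustrated}]$$
and the signs are those of $c_1$ and $c_m$. If exactly one end is frustrated, then $\chi^2$ has order $p\ge9$. If $p/q=[2,a,2]$, then $a\ge5$, $p=4a+4$ and $q=2a+1$. So $2\xi\equiv a/(2a+2)$, which has denominator at least $7$.

In the remaining case we may use either of the values $\xi=\half[1\in W]+(q\pm1)/2p$. The numbers $(q\pm1)/2p$ lie strictly between $0$ and $3/10$. If both values of $\xi$ had denominator at most $6$, then these two numbers would both lie in $\{\frac16,\frac15,\frac14\}$ or both lie in $\{\frac1{10},\frac16,\frac14\}$. Their difference is $1/p$ and their sum is $q/p$, so $p/q$ would be one of
$$\tfrac{12}5=[2,2,2],\quad\tfrac{15}4=[3,1,3],\quad\tfrac{20}9=[2,4,2],\quad\tfrac{30}{11}=[2,1,2,1,2].$$
Each of these has $S\le8$. So one of the two choices works.

Finally, $(qr+1)/q=[r,q]$ for $q,r\ge2$. If $q$ or $r$ is one, then $L(qr+1,q)$ is homeomorphic to $L(q+r,1)$.
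\end{proof}

\begin{corollary}
As $p\to\infty$, for all but a proportion $O(1/\log\log p)$ of the residues $q$ prime to $p$, a minimal crystallization of $L(p,q)$ has $\big(4-O(1/\log\log p)\big)S$ tetrahedra.
\end{corollary}

\begin{proof}
We always have $\omega\le m=O(\log p)$. By \cite[Theorem 1]{ABH}, the proportion of $q$ with $|S-\frac{12}{\pi^2}\log p\log\log p|\ge t\log p$ is $O(1/t)$ for $0<t\le\log p$. So $S\ge\log p\log\log p$ outside a proportion $O(1/\log\log p)$. Apply Theorem \ref{general} and the upper bound $4S$.
\end{proof}

\begin{remark}
Theorem \ref{general} gives an explicit constant in the lower bound of \cite{LP}. Suppose that a singular triangulation of $L(p,q)$ has $t$ tetrahedra and $v$ vertices. Its barycentric subdivision is a balanced simplicial poset with $24t$ tetrahedra and $4t+2v$ vertices. Cancelling $1$-dipoles \cite{FG} removes one vertex and two tetrahedra at a time, and ends in a crystallization with at most $16t+4$ tetrahedra. Hence $t\ge S/6-3$.
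\end{remark}

\begin{remark}
The obstacle to the full conjecture is the loss of four tetrahedra at each frustrated interior index in $W$. The simplest family left open is $L(kq-1,q)$ with $k,q\ge4$, whose continued fraction is $[k-1,1,q-1]$. The loss is greatest for $[2,1,\dots,1,2]$, where the largest value of $\mu(W)$ is $\frac23S+O(1)$.
\end{remark}

\end{document}
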